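# Sharp asymptotics for the Ungarian Markov chain on the Tamari lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the expected absorption time of the Ungarian Markov chain on the Tamari lattice $\mathrm{Tam}_n$ is $(\varphi_p(n)+o(1))\,n/p$, where $\varphi_p$ is a positive continuous function that is periodic in $\log n$. The best previous lower bound was $n^{1-o(1)}$. We identify the limit laws of the absorption time. We also show that for $p$ near $1$, the expected absorption time divided by $n$ does not converge. For the weak order on $S_n$, we show that the coefficient in Shen's linear upper bound is correct to within an additive $4$, for every $p$.

## 1. Introduction

Fix $p\in(0,1)$ and put $q=1-p$. The *Ungarian Markov chain* on a finite lattice $L$, introduced by Defant and Li [3], moves from $x$ to $\bigwedge(\{x\}\cup T)$. Here $T$ contains each element covered by $x$ independently with probability $p$. Let $\mathcal E_p(L)$ be the expected time to get from the top of $L$ to the bottom.

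**Previous results.** Defant and Li [3] proved
$$\mathcal E_p(\mathrm{Tam}_n)\le \tfrac2p\big(\sqrt{\zeta(1+\zeta)}-\zeta\big)n+o(n),$$
where $\zeta$ is the upper limit of the probability that $n$ independent geometric variables with parameter $p$ have a unique maximum. Shen [7, Theorem 1.6] proved
$$\mathcal E_p(\mathrm{Tam}_n)\ge n\exp\big(-O_p((\log\log n)^4)\big).$$
This partially resolved a conjecture of Defant and Li, but left the order of growth open. For the weak order, [3] and [7, Theorem 1.3] give, respectively, the bounds
$$n-1+o(1)\le \mathcal E_p(S_n)\le\gamma_pn+o(n),\qquad \gamma_p=\frac{1+\sqrt q}{p}.$$
I know of no later improvement of these bounds.

**New results.** Let $T_n$ be the absorption time on $\mathrm{Tam}_n$. In Section 3 we construct random variables $W(\lambda)$, $\lambda>0$, from a marked Poisson process. Put $\varphi_p(\lambda)=\mathbb E W(\lambda)/\lambda$.

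**Theorem 1.** Let $p\in(0,1)$.

**(a)** If $n\to\infty$ along a sequence with $nq^{m(n)}\to\lambda\in(0,\infty)$ for some integers $m(n)$, then $pT_n/n\to W(\lambda)/\lambda$ in distribution and in all moments.

**(b)** The function $\varphi_p$ is continuous, satisfies $\varphi_p(q\lambda)=\varphi_p(\lambda)$, and
$$\mathcal E_p(\mathrm{Tam}_n)=\big(\varphi_p(n)+o(1)\big)\frac np .$$

**(c)** Almost surely $W(\lambda)>0$, and $0<\min\varphi_p\le\max\varphi_p<0.6244$. In particular, $\mathcal E_p(\mathrm{Tam}_n)=\Theta_p(n)$.

**(d)** As $p\to1$, we have $\min\varphi_p\to0$ and $\max\varphi_p\ge 1/(9e)-o(1)$. Hence $\mathcal E_p(\mathrm{Tam}_n)/n$ has no limit when $p$ is close enough to $1$.

At $p=1/2$, part (c) also lowers the Defant–Li coefficient from about $1.572$ to $1.249$.

**Theorem 2.** For every $p\in(0,1)$,
$$\liminf_{n\to\infty}\frac{\mathcal E_p(S_n)}n\ \ge\ \frac{1-p}{1+p}\,\gamma_p\ >\ \gamma_p-4 .$$

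This improves the previous lower bound for all $p\le1/2$, and shows that Shen's coefficient is asymptotically sharp as $p\to0$. We do not obtain a closed form for $\varphi_p$, its non-constancy for every $p$, or the exact coefficient for $S_n$.

**Outline.** In the Tamari chain, each vertex of a forest repeatedly detaches its last child. We show that a vertex loses macroscopic subtrees only around time $\log_{1/q}n$, and loses almost all its remaining descendants one at a time. Section 3 constructs a limit of the early phase. Section 4 shows that long-lived children multiply faster than their parent can remove them. Section 5 transfers this to the finite chain, and Sections 6 and 7 prove the two theorems.

The use of first firing times comes from [3, 7]. The idea that successive children multiply, or square, their parent's delay is due to Shen [7, Heuristics 5.1 and 5.2].

## 2. Forest dynamics

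Identify $\mathrm{Tam}_n$ with the ordered forests on $n$ linearly ordered vertices, listed in preorder. Add a symbol $\partial$ after the last vertex. Let $R_v$ be the first element after $v$ that is not a descendant of $v$, so the subtree of $v$ is $[v,R_v)$. These intervals are *nested*:
$$v<w<R_v\ \Longrightarrow\ R_w\le R_v. \tag{1}$$

The chain has the following description [7, Corollary 4.8]. Initially $R_v=\partial$ for all $v$. At each time, each vertex *fires* independently with probability $p$. A non-leaf $v$ that fires at time $t$ *pops* its last child:
$$R_v(t)=\min\{w>v: R_w(t-1)=R_v(t-1)\}. \tag{2}$$
All other coordinates stay fixed. The chain is absorbed when every vertex is a leaf. The trajectory of $R_v$ depends only on the vertices $\ge v$.

The *level* $g_v$ is the first firing time of $v$. Write $N_v(t)$ for the number of firings of $v$ up to time $t$, and $N_v(s,t]=N_v(t)-N_v(s)$.

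**Lemma 3.**

(a) If $v$ is not the last vertex, then $R_v(g_v)$ is the first $x>v$ with $g_x\ge g_v$, or the last vertex if there is no such $x$. So once $v$ has fired, all its proper descendants have level less than $g_v$.

(b) Suppose $v<w$ and $R_v(t)=R_w(t)$. Every value taken by $R_w$ up to time $t$ is taken by $R_v$ up to time $t$. If $w$ is not a leaf at time $t$, then $N_w(t)\le N_v(t)$.

*Proof.* For (a), the vertices with $R_x=\partial$ are exactly the last vertex and those that have not fired.

For (b), suppose $R_v$ skips the value $z=R_w(s)$, where $s\le t$. Then at some time $r\le t$,
$$x:=R_v(r)<z<R_v(r-1)=R_x(r-1).$$
Since $x\ge R_v(t)>w$, nesting gives $R_w(r)\le x<z$. Hence $s\le r-1$. But $w<x<R_w(s)$ gives $R_x(r-1)\le R_x(s)\le z$, a contradiction. Finally, if $w$ is still a non-leaf, each of its firings has changed $R_w$. ∎

Fix a vertex $u$. Call $c>u$ a *root* (relative to $u$) at time $t$ if no $a\in(u,c)$ has $R_a(t)>c$. The following facts come directly from (1) and (2).

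- Roots remain roots, and the set of roots does not depend on the firings of $u$.
- The root following a root $c$ is $R_c(t)$. Each firing of a non-leaf root creates a new root inside its former subtree.
- $R_u(t)$ is a root. When a non-leaf $u$ fires at time $t$, $R_u$ moves to the preceding root of time $t-1$.

## 3. The limit of the early phase

### 3.1 A Poisson coupling

Let $\mathcal P$ be a marked Poisson process on $(-\infty,0)$ in which points of level $g\in\mathbb Z$ have intensity $pq^{g-1}$. Points of level greater than $g$ then have intensity $q^g$. A point $v$ first fires at time $g_v$, and afterwards fires independently with probability $p$ at each time. Set $\partial=0$ and $g_0=\infty$.

Let $\mathcal P_m=\{v\in\mathcal P:g_v>-m\}$. *Chain $m$* is the process (2) on $\mathcal P_m$, started at time $-m$ with all $R^m_v=0$. Given the positions in $\mathcal P_m$, its restriction to the last $n$ points is the Ungarian chain on $\mathrm{Tam}_n$.

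Fix $\lambda>0$, and put
$$I=(-\lambda,0),\qquad H_k=\{0\}\cup\{v\in\mathcal P\cap I:g_v\ge-k\}.$$
Thus $\mathbb E|H_k|=1+\lambda q^{-k-1}$. The constants $B,C,D$ below depend only on $p$. Their definitions show that each can be bounded by a fixed power of $1/(pq)$, which is needed only for Theorem 1(d).

Let $\mathcal F_t$ be generated by all positions, all levels, and all firings up to time $t$. Points can be enumerated using positions and levels alone, so we may fix finitely many points when proving an almost sure statement.

A *Bernoulli walk* is a walk with independent Bernoulli($p$) increments. Suppose that at each time $t$ we use $\mathcal F_t$ to choose a point that has already fired, and count whether it fires at time $t+1$. This gives a Bernoulli walk. Two choices that are always distinct give independent walks.

A point $w<y$ is a *record of $y$* if all points in $(w,y)$ have level less than $g_w$. Each $y$ has at most one record of each level. Call $w$ *$k$-slow* if $N_w(-k-1)\le3k$.

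**Lemma 4.** There is an integer $B$ such that for each $k\ge1$ the following holds with probability at least $1-(1+\lambda)e^{-k}$. If $y_0\in H_k$, and each of $y_1,\dots,y_j\in I$ is a $k$-slow record of the preceding term, then $y_j\in H_{Bk}$.

*Proof.* Choose an integer $B_0\ge12/p$ with $\sum_{\ell>B_0}e^{-p\ell/16}\le\frac12$. Given positions and levels, points are $k$-slow independently. By Chernoff's bound, a point of level $-\ell<-B_0k$ is $k$-slow with probability at most
$$\mathbb P(\mathrm{Bin}(\ell-k-1,p)\le3k)\le e^{-p\ell/16}.$$

Take $B>B_0$. In a violating sequence, discard the terms before the last one in $H_{B_0k}$. What remains is determined by its first term and the levels of its other terms. The expected number of such remainders is at most
$$\mathbb E|H_{B_0k}|\sum_{i\ge0}2^{-i}\sum_{\ell>Bk}e^{-p\ell/16}\le(1+\lambda q^{-B_0k-1})\frac{32}p e^{-pBk/16}.$$
This is at most $(1+\lambda)e^{-k}$ for a suitable $B$. ∎

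### 3.2 Stabilization

Put $k=k(m)=\lfloor m^{1/5}\rfloor$. In a given chain, let $y\ominus d$ be the $d$-th vertex to the left of $y$, with $y\ominus0=y$. Almost surely, for all large $m$, the following hold in both chain $m$ and chain $m+1$.

- **(G1)** All levels in $I$ are at most $k$, and the conclusion of Lemma 4 holds for $k$.
- **(G2)** For $y\in H_{Bk}$, the level of $y\ominus d$ is less than $-m/2$ if $1\le d\le m$, and less than $-Bk$ if $1\le d\le q^{-0.9m}$.
- **(G3)** For $y\in H_{Bk}$ and $0\le d\le m$, every vertex $w\in I$ that is a record of $y\ominus d$ fires more than $3k$ times by time $g_w+\sqrt m$.

Indeed, $\mathbb E|H_{Bk}|=e^{O(k)}$. For a given $y$, its predecessors have independent levels, and (G2) fails with probability $e^{-\Omega(m)}$. When all levels in $I$ are at most $k$, (G3) concerns $O(m^2)$ records for each $y$, and each fails with probability $e^{-\Omega(\sqrt m)}$. All failure probabilities are summable in $m$, so Borel–Cantelli applies.

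Call $y\ominus d$ a *standard position* if $y\in H_{Bk}$ and $0\le d\le3k$. By (G2), a position has at most one representation $y\ominus d$ with $y\in H_{Bk}$ and $d\le m$. The two chains *agree at $(v,t)$* if $R_v(t)$ is standard in both, with the same pair $(y,d)$.

**Lemma 5.** Almost surely, for all large $m$, chains $m$ and $m+1$ agree at $(v,t)$ for all $v\in H_k\setminus\{0\}$ and $t\le k$.

*Proof.* **One step.** Work in either chain. Suppose $a\in I$ fires at time $t$, where $g_a\ge-m/3$, $N_a(t-1)\le3k$, and $R_a(t-1)=y\ominus d$ is standard. By (G2), $a$ is not a leaf. Call $w>a$ a *candidate* if, at time $t-1$, it is a non-leaf with $R_w=R_a$. Then $R_a$ moves to the smallest candidate, or to $y\ominus(d+1)$ if there is none.

Every candidate $w$ satisfies
$$N_w(t-1)\le N_a(t-1),\qquad g_w\ge g_a-2\sqrt m>-m/2, \tag{3}$$
and either $g_w\ge t$ or $w$ is a record of $y$. The first inequality is Lemma 3(b). If $g_w\ge t$, the rest is clear. Otherwise $w$ is a record of $y\ominus d$ by Lemma 3(a). Then (G3) gives $g_w>t-1-\sqrt m$, and (G2) shows that $w$ is a record of $y$.

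**Positions are standard.** Let $v\in H_k\setminus\{0\}$, so that $N_v(k)\le3k$. We use induction on $t\le k$. Each non-leaf popped by $v$ either lies in $H_k$, or is a $k$-slow record of the previously popped non-leaf (of $0$, if there is none). By (G1), it lies in $H_{Bk}$. Hence $R_v(t)$ is standard in each chain.

**The chains agree.** Call $(a,t)$ a *discrepancy* if $t$ is the first time the chains fail to agree for $a$, and $R_a(t)$ is standard in at least one chain. Then $a$ fires at time $t$. Suppose also that $g_a\ge-m/3$ and $N_a(t)\le3k$.

If the candidate sets in the two chains were equal, the one-step rule and (G2) would give agreement at $(a,t)$. So some $w$ is a candidate in exactly one chain. By (3), $w$ is a vertex of both chains. In the chain where it is a candidate, all values of $R_w$ up to time $t-1$ are standard, by Lemma 3(b). Agreement at $(w,t-1)$ would make $w$ a non-leaf in both chains by (G2), and hence a candidate in both. So there is a discrepancy $(w,t')$ with $t'<t$, and
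$$N_w(t')<N_a(t),\qquad g_w\ge g_a-2\sqrt m .$$

If the lemma failed, we could start from a discrepancy $(v,t)$ and repeat this step. For $3k$ repetitions the levels stay at least $-k-6k\sqrt m>-m/3$. But the firing count is a positive integer, is initially at most $3k$, and strictly decreases. This is a contradiction. ∎

### 3.3 The limit process

Immediately to the left of each $y\in\mathcal P\cup\{0\}$, insert *dummy* leaves
$$\cdots<y-2\varepsilon<y-\varepsilon<y,$$
where $\varepsilon$ is a formal infinitesimal. Points of $\mathcal P$ will be called *real*. For real $v$, define
$$R_v(t)=y-d\varepsilon\quad\text{if}\quad R_v^m(t)=y\ominus d\ \text{ for all large }m. \tag{4}$$
By Lemma 5, this is well defined on the whole half-line, since $\lambda$ was arbitrary. Moreover, for all large $m$, the correspondence (4) holds simultaneously for all real $v\in H_{k(m)}$ and all $t\le k(m)$.

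For fixed $y$, $d\ge1$ and $t$, the vertex $y\ominus d$ is a leaf at time $t$ when $m$ is large. Indeed, it has fewer than $d$ proper descendants after its first firing, by (G2). It is a record of $y\ominus(d-1)$, so (G3) applies to it.

Consequently (1), (2), Lemma 3 and the facts about roots pass to the limit. Real points never become leaves. If $v$ is real and $R_v(t)=y-d\varepsilon$, then $d\le N_v(t)$, and $v$ is a record of $y$ if it has fired.

Only finitely many $w>v$ have $R_w(t)=R_v(t)$. To see this, note that a real such $w$ either has level greater than $t$, or is a record of $y$ with $N_w(t)\le N_v(t)$. Now apply Lemma 4 with a large $k$.

Let $\rho_v\ge v$ be the decreasing limit, as $t\to\infty$, of the point $y$ in (4). Define
$$W(\lambda)=\sup_{v\in\mathcal P\cap(-\lambda,0)}(\rho_v-v).$$
By Lemma 3(a),
$$\rho_v\le x\quad\text{whenever }x>v\text{ and }g_x\ge g_v. \tag{5}$$
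So for each $\delta>0$, any bounded interval contains only finitely many $v$ with $\rho_v-v>\delta$. It follows that $W$ is almost surely continuous at each fixed $\lambda$.

**Trackers.** Suppose $z\ne0$ equals $R_w(t)$ for some real $w$. The largest such $w$ is the *carrier* of $z$. It has already fired, and its last child is $z-\varepsilon$. A *tracker* at $z$ moves to $z-\varepsilon$ if the carrier fires at time $t+1$, and otherwise stays put. Its new position again has a carrier, which is at least as large as the old one. Continuing in this way, the displacement of the tracker is a Bernoulli walk.

Call $y$ *regular at time $t$* if for every integer $\ell\ge Dt$ there is a real $w$ with
$$R_w(t)=y-d\varepsilon,\qquad p\ell/2\le d\le4\ell .$$

**Lemma 6.** There is an integer $D>\max(B,10/p)$ such that, for each $t\ge1$, all of $H_{Bt}$ is regular at time $t$ with probability at least $1-(1+\lambda)e^{-t}$.

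*Proof.* Fix $y\in H_{Bt}$ and $\ell\ge Dt$. Let $w$ be the nearest point to the left of $y$ with level at least $-2\ell$. Except with probability $q^{\ell+1}$, we have $g_w\le-\ell<g_y$. In that case $R_w(g_w)$ is $y$, or $-\varepsilon$ if $y=0$.

Start a tracker there. By time $t$ it has run for between $\ell$ and $3\ell$ steps. Its position is as required except with probability $e^{-p\ell/8}$. The total failure probability is at most
$$(1+\lambda q^{-Bt-1})\sum_{\ell\ge Dt}\big(q^{\ell+1}+e^{-p\ell/8}\big),$$
which is small enough for a suitable $D$. ∎

Let $\mathcal G_t\in\mathcal F_t$ be the event that the conclusions of Lemma 4, with $k=t$, and of Lemma 6 both hold. Then
$$\mathbb P(\mathcal G_t^c)\le2(1+\lambda)e^{-t}. \tag{6}$$

## 4. Permanent roots

In this section we work in the limit process. Fix a real $u\in I$, and take roots relative to $u$. For a root $y$, let the *lag* $L(y,t)$ be the number of roots in $(y,R_u(t))$ at time $t$.

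A real point $c$ is *permanent* if it eventually becomes a root and $R_u(t)>c$ for all $t$. A time $t\ge1$ is *late for $c$* if $c$ is a root at time $t$, $t\ge|g_c|$, and all points of $I$ have fired by time $t$.

**Lemma 7.** At any time there are finitely many roots to the right of a real root $c$. If $t$ is late for $c$ and $\mathcal G_t$ holds, every real root $w\ge c$ at time $t$ satisfies $N_w(t)\le3t$ and $w\in H_{Bt}$.

*Proof.* Let $O(s)$ be the orbit of $c$ under $x\mapsto R_x(s)$, stopped at $0$. When $c$ is a root, $O(s)$ is the set of roots $\ge c$. For $s<g_c$ we have $O(s)=\{c,0\}$.

By (2), each $w\in O(s)\setminus O(s-1)$ satisfies $R_w(s-1)=R_v(s-1)$ for some real $v<w$ in $O(s-1)$. By induction, the sets $O(s)$ are finite and increasing. Lemma 3(b) gives $N_w(s)\le s-g_c+1$ for all real $w\in O(s)$ and $s\ge g_c-1$. In particular $N_w(t)\le 3t$.

Write $R_v(s-1)=y-d\varepsilon$, so that $y\in O(s-1)$. A new real $w$ either has $g_w\ge s\ge g_c$, and so lies in $H_t$, or is a $t$-slow record of $y$. Lemma 4 finishes the proof. ∎

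The next lemma is the main estimate. New real roots appear just to the left of each real root, and they inherit a large lag.

**Lemma 8.** There is $C\ge600/p$ with the following property. Suppose $t$ is late for $c$ and $\mathcal G_t$ holds. Let $y>c$ be a real root or $0$, and let $f$ be the last real root before $y$ at time $t$. Let $h\ge C$ be an integer with $h^5\le t$, and put $t'=h^{12}t^2$. Given $\mathcal F_t$, with probability at least $1-C/h$ there are real roots
$$f<y_1<y_2<y_3<y$$
at time $t'$ such that
$$L(y,t)\ge h^9\sqrt t\quad\Longrightarrow\quad L(y_3,t')\ge(2h)^9\sqrt{t'}. \tag{7}$$

*Proof.* **Three new roots.** For $s\ge t$, let $f(s)$ be the last real root before $y$, and write $R_{f(s)}(s)=y-F(s)\varepsilon$. Call $s$ a *birth time* if $f(s)>f(s-1)$. Let $\beta(s)$ count the birth times in $(t,s]$.

Let $X(s)$ count the times $r\in(t,s]$ at which $f(r-1)$ fires. This is a Bernoulli walk. Each such firing increases $F$ by $1$, except that at a birth time $F$ may stay fixed. Hence
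$$X(s)-\beta(s)\le F(s)-F(t)\le X(s).$$
Also $0\le F(t)\le3t$, by Lemma 7.

Fix $\tau\in\{t^2,h^4t^2,h^8t^2\}$. By Lemma 7, $y$ is regular at time $t$. Taking $\ell=Dh\sqrt\tau$, we can start a tracker $y-Z(s)\varepsilon$ with
$$5h\sqrt\tau\le Z(t)\le4Dh\sqrt\tau .$$
By Chebyshev's inequality, except with probability $2/h^2$, both $X(\tau)$ and $Z(\tau)-Z(t)$ are within $h\sqrt\tau$ of $p(\tau-t)$. If this holds and $\beta(\tau)\le2$, then
$$0<Z(\tau)-F(\tau)\le5Dh\sqrt\tau .$$

By nesting, the carrier at time $\tau$ is then greater than $f(\tau)$, and it remains so afterwards. Thus $Z(s)-N_{f(\tau)}(s)$, for $s\ge\tau$, is a lazy symmetric random walk with step variance $2pq$. Until the next birth it has the same increments as $Z-F$, and nesting forces $Z-F\ge0$.

By the reflection principle, such a walk avoids dropping by more than $a\ge1$ below its starting value for $r$ steps with probability $O(a/\sqrt{pqr})$. Therefore
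$$\mathbb P\big(\beta(\tau)\le2\text{ and no birth in }(\tau,h^4\tau]\ \big|\ \mathcal F_t\big)=O\!\left(\frac{D}{h\sqrt{pq}}\right).$$
Sum over the three values of $\tau$. Except with probability of the same order, the first three birth times $b_1,b_2,b_3$ are at most $t'$. Put $y_i=f(b_i)$.

**The lag.** Assume $L(y,t)\ge h^9\sqrt t$, so $y$ is real. Put $t_1=t+h^{16}t\le t'$ and $\tilde f(s)=f(\min(s,b_3))$. Let $\tilde X$ be the Bernoulli walk defined like $X$, with $\tilde f$ in place of $f$. By Kolmogorov's inequality, except with probability $2/h^2$:

- $N_y(t,s]-N_u(t,s]>-h^9\sqrt t$ for all $s\in[t,t_1]$;
- each of $\tilde X(s)$, $N_y(t,s]$ and $N_u(t,s]$ is within $h^7t$ of $p(s-t)$ for all $s\in[t,t']$.

While a real root has positive lag, each of its firings adds at least $1$ to its lag, and each firing of $u$ subtracts $1$. So the first condition keeps $L(y,s)$ positive up to time $t_1$. The same is then true of $L(\tilde f(s),s)$.

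The latter count gains from the firings of $y$ up to time $t_1$. It also gains from the firings of $\tilde f$, except possibly at the three birth times. So for $s\in[t_1,t']$, as long as it has stayed positive,
$$L(\tilde f(s),s)\ge N_y(t,t_1]+\tilde X(s)-N_u(t,s]-3\ge ph^{16}t-3h^7t-3 .$$
Since $ph\ge600$, this is at least $512h^{15}t=(2h)^9\sqrt{t'}$. The count therefore stays positive up to time $t'$, and (7) holds. ∎

**Corollary 9.** In the setting of Lemma 8, suppose $L(y,t)\ge h^9\sqrt t$. Given $\mathcal F_t$, the probability that all $\mathcal G_s$ with $s\ge t$ hold, but $(c,y)$ contains no permanent point, is at most $2C/h$.

*Proof.* Apply Lemma 8 repeatedly, replacing $(y,t,h)$ by $(y_3,t',2h)$. The failure probabilities sum to at most $2C/h$. Suppose no step fails. Every root selected lies to the right of the point $y_2$ from the first step, and these roots have positive lag at times tending to infinity. So that $y_2$ is permanent. ∎

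**Proposition 10.** Almost surely, the following hold.

(a) If $c<y$ are real roots at some time, then $(c,y]$ contains at least $(\log t)^{1.2}$ real roots at all large times $t$.

(b) If $\rho_u>u$, there are permanent points $c<y$ arbitrarily close to $\rho_u$.

*Proof.* (a) Put $t_j=t_0^{3^j}$. Work on the event that $t_0$ is late for $c$ and $y$ is a root at time $t_0$. Given $4^j$ real roots in $(c,y]$ at time $t_j$, apply Lemma 8 to each with $h=\lfloor t_j^{1/12}\rfloor$. The new roots lie in disjoint gaps between old real roots, so we obtain $4^{j+1}$ real roots by time $t_{j+1}$.

The probability of any failure is at most
$$\sum_{j\ge0}\frac{4^jC}{\lfloor t_j^{1/12}\rfloor}+\sum_{t\ge t_0}\mathbb P(\mathcal G_t^c),$$
which tends to $0$ as $t_0\to\infty$. Since $\log_34>1.2$, part (a) follows.

(b) We first show that almost surely there is no largest permanent point.

Fix a real $c$ that becomes a root. If $R_c(t)=y-d\varepsilon$, then $c$ is the last real root before $y$. Lemma 8, applied at large times $t$, therefore shows that $c$ almost surely pops infinitely many real points. Let these be $x_j$, popped at times $t_j\to\infty$. Condition on everything except the firings of $u$ after $g_u$. This fixes all root sets, and all $x_j$ and $t_j$.

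Next we use the chain argument from the Littlewood–Offord problem [4]. Condition also on the firings of $u$ up to a time $s\ge g_u$. Then $R_u(t)$ is a function of the set $S\subseteq(s,t]$ of its later firing times. It is strictly decreasing in $S$ under inclusion, because each firing moves $R_u$ to the preceding root, and this map preserves strict order.

Sample $S$ as the first $\mathrm{Bin}(t-s,p)$ elements of an independent uniform ordering of $(s,t]$. Given the ordering, the sizes of $S$ for which $R_u(t)$ lies in a prescribed set of $r$ consecutive roots form an interval of at most $r$ integers. By the central limit theorem, for each $h$ there is $\eta>0$, independent of $s$, such that
$$\limsup_{j\to\infty}\ \mathbb P\big(R_u(t_j)\ge x_j,\ L(x_j,t_j)<h^9\sqrt{t_j}\big)\le1-\eta$$
under our conditioning. Let $s\to\infty$ and apply Lévy's zero–one law. The event in this display almost surely fails for infinitely many $j$.

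If $c$ is permanent, then $R_u(t_j)\ge R_c(t_j)=x_j$. So $L(x_j,t_j)\ge h^9\sqrt{t_j}$ infinitely often. Take $h\ge C$ and $t_0\ge h^5$. Apply Corollary 9 at the first time $t\ge t_0$ that is late for $c$ and at which some real root $y>c$ has $L(y,t)\ge h^9\sqrt t$. This is a stopping time, and it is finite when $c$ is permanent. Hence
$$\mathbb P(c\text{ is the largest permanent point})\le \frac{2C}h+\sum_{t\ge t_0}\mathbb P(\mathcal G_t^c).$$
Letting $t_0\to\infty$ and then $h\to\infty$ shows that this probability is $0$.

Now let $\rho^*\le\rho_u$ be the supremum of the permanent points, with $\rho^*=u$ if there are none. Suppose $\rho^*<\rho_u$, and choose a real $v\in(\rho^*,\rho_u)$. By Lemma 3(a), $v$ has finitely many ancestors in $(u,v)$. So the root whose subtree contains $v$ is eventually a fixed real point $c\le v$.

This $c$ is permanent, and no point of $(c,v]$ ever becomes a root. As $v>\rho^*$, the point $c$ is the largest permanent point, which is impossible. Thus $\rho^*=\rho_u$. Since there is no largest permanent point, (b) follows. ∎

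## 5. Lifetimes in the finite chain

Let $\tau_u^m$ be the number of steps of chain $m$ until $u$ is a leaf. We use two almost sure laws of large numbers: $N_u(t)\sim pt$, and $|\mathcal P_m\cap(a,b)|\sim(b-a)q^{-m}$ for all $a<b\le 0$.

**Proposition 11.** Almost surely, $pq^m\tau_u^m\to\rho_u-u$ for every $u\in\mathcal P$.

*Proof.* Take $u\in I$. Fix $t$ and write $R_u(t)=y-d\varepsilon$. In chain $m$, the vertex $u$ has at most $(y-u+o(1))q^{-m}$ descendants at time $t$. Each firing removes at least one, so $\limsup pq^m\tau_u^m\le y-u$. Letting $t\to\infty$ gives the upper bound.

For the lower bound, by Proposition 10(b) it suffices to fix permanent points $c<y$ and prove $\liminf pq^m\tau_u^m\ge c-u$.

**Many roots ahead of $u$.** Put $s=\lfloor m^{1/6}\rfloor$ and $J=\lceil(\log m)^{1.1}\rceil$. For large $m$, Proposition 10(a) gives at least $J$ real roots in $(c,y]$ at time $s$ in the limit process. Let $z_1>\dots>z_J$ be the last $J$ of them. This choice is $\mathcal F_s$-measurable. By Lemma 7, they lie in $H_{Bs}\subseteq H_{k(m)}$.

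Each $z_j$ is also a root of chain $m$ at time $s$. Indeed, an ancestor $a\in(u,z_j)$ would have higher level by Lemma 3(a), and so would lie in $H_{k(m)}$. By (4), it would also be an ancestor in the limit process. Similarly, (4) and (G2) give $R_u^m(2s)>y$. So in chain $m$, the vertex $u$ pops $z_1,\dots,z_J$ at times
$$2s<\sigma_1<\dots<\sigma_J .$$

**Fluctuations.** Almost surely, for all large $m$ and all $t\ge s$,
$$|N_v(s,t]-p(t-s)|\le t^{0.6} \tag{8}$$
holds for $v=u$, and for every $v\in\mathcal P_m\cap I$ that is a record of some $z_j\ominus d$ with $d\le t$.

To see this, condition on $\mathcal F_s$, on the event that the $z_j$ exist and all levels in $I$ are at most $s$. For each $t$ there are at most $1+J(t+1)(m+s)$ such vertices. Hoeffding's inequality bounds the failure probability by $\sum_{t\ge s}O(m^2t)e^{-2t^{0.2}}$, which is summable in $m$.

**Delays grow rapidly.** Suppose the first non-leaf that $u$ pops after time $\sigma_j$ is $v$, popped at time $t+1$. Then
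$$R_v^m(t)=R_u^m(t)=z_j\ominus d,\qquad d=N_u(\sigma_j,t]\le t .$$
By Lemma 3(a), $v$ is a record of $z_j\ominus d$, so (8) applies to it.

Since $z_j$ was a root at time $s$, we have $R_v^m(s)\le z_j$. Every firing of $v$ in $(s,t]$ decreased $R_v^m$, so $N_v(s,t]\le d$. By (8),
$$p(t-s)-t^{0.6}\le p(t-\sigma_j)+2t^{0.6}.$$
Thus $t^{0.6}\ge p\sigma_j/6$, and so $t\ge\sigma_j^{3/2}$ when $m$ is large. In other words, $u$ pops only leaves during $(\sigma_j,\sigma_j^{3/2}]$.

By (G2), $z_{j+1}$ is at least $q^{-0.9m}$ vertices to the left of $z_j$. Hence
$$\sigma_{j+1}\ge\min\big(\sigma_j^{3/2},\,q^{-0.9m}\big).$$
Since $(3/2)^J/m\to\infty$, we get $\sigma_J\ge q^{-0.9m}$. So $u$ pops only leaves from time $\sigma_J$ until time $q^{-1.35m}$. By the upper bound already proved, $u$ is a leaf by then.

It follows that $u$ pops every vertex of $\mathcal P_m\cap(u,c]$ separately. This takes $(c-u+o(1))q^{-m}$ firings, which proves the lower bound. ∎

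## 6. Proof of Theorem 1

**Parts (a) and (b).** Given $\delta>0$, choose $K$ so that $H_K$ cuts $I$ into intervals shorter than $\delta$. For real $v\in I\setminus H_K$, (5) gives $\rho_v-v\le\delta$. For large $m$, each such vertex has at most $2\delta q^{-m}$ descendants after its first firing. By Chernoff's bound and Borel–Cantelli, almost surely for large $m$, all of them become leaves within $3\delta q^{-m}/p$ steps.

Applying Proposition 11 to the finitely many real points of $H_K$ and letting $\delta\to0$, we obtain
$$pq^m\max_{v\in\mathcal P_m\cap(-\lambda,0)}\tau_v^m\ \longrightarrow\ W(\lambda)\qquad\text{almost surely}. \tag{9}$$

Suppose $nq^{m(n)}\to\lambda$. Realize $T_n$ as the largest $\tau_v^m$ among the last $n$ points of $\mathcal P_m$, where $m=m(n)$. If $0<\lambda'<\lambda<\lambda''$, these points eventually include $\mathcal P_m\cap(-\lambda',0)$ and lie in $(-\lambda'',0)$. By (9) and the continuity of $W$ at $\lambda$, we get $pT_n/n\to W(\lambda)/\lambda$ almost surely.

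The chain is absorbed once every vertex has fired $n$ times. So $\mathbb P(T_n>xn/p)\le ne^{-\Omega(xn)}$ for $x\ge3$, and all moments converge. This proves (a).

Replacing $m(n)$ by $m(n)+1$ shows that $W(q\lambda)$ has the same law as $qW(\lambda)$. Bounded convergence shows that $\varphi_p$ is continuous. Every sequence $n\to\infty$ has a subsequence as in (a), so (b) follows.

**A lower bound for $W(1)$.** Take $\lambda=1$ and a large integer $M$. Let $A_M$ be the event that:

- $I$ contains exactly one point $u$ of positive level, with $g_u=1$ and $u<-2/3$;
- $(-1/3,0)$ contains at least $M$ points of level $0$.

Then
$$\mathbb P(A_M)=\frac p{3e}\,\mathbb P\big(\mathrm{Poisson}(p/(3q))\ge M\big).$$

On $A_M$, let $z_1>\dots>z_M$ be the last $M$ points of level $0$. By Lemma 3(a), they are roots at time $0$ in the limit process. Let $\sigma_j\in[j,\infty]$ be the time at which $u$ pops $z_j$.

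Except with conditional probability $\epsilon_M=M\sum_{t\ge M/2}e^{-pt/8}$, we have $N_{z_j}(t)\ge pt/2$ for all $j$ and all $t\ge M/2$. At time $t$, the interval $[z_{j+1},z_j)$ contains at least $N_{z_{j+1}}(t)$ roots, and $u$ must pop them one at a time. So $\sigma_{j+1}\ge(1+p/2)\sigma_j$ for $j\ge M/2$.

Put $t_*=\lfloor(1+p/2)^{M/3}\rfloor$ and $h=\lfloor t_*^{1/20}\rfloor$. If $M\ge20$ and $h\ge C$, then $\sigma_{M-2}>t_*$ and
$$L(z_{M-1},t_*)\ge pt_*/2\ge h^9\sqrt{t_*}.$$
Apply Corollary 9 with $c=z_M$ and $y=z_{M-1}$. Together with (6), it gives
$$\mathbb P\big(W(1)\ge\tfrac13\big)\ge\mathbb P(A_M)\Big(1-\epsilon_M-\frac{2C}h\Big)-4\sum_{t\ge t_*}e^{-t}. \tag{10}$$

**Part (c).** For fixed $p$, we have $\mathbb P(A_M)\ge e^{-O(M\log M)}$, while $t_*$ grows exponentially in $M$. So the right side of (10) is positive for large $M$.

The probability $\mathbb P(W(\lambda)>0)$ is monotone in $\lambda$ and invariant under $\lambda\mapsto q\lambda$. It is therefore a positive constant, equal to the probability that $W(\lambda)>0$ for all $\lambda>0$. This last event is a tail event for the independent restrictions of $\mathcal P$ to the intervals $(-q^j,-q^{j+1}]$, $j\ge0$. By Kolmogorov's zero–one law it has probability $1$. By (b), $\min\varphi_p>0$.

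For the upper bound, break ties between levels uniformly at random. The left-to-right maxima of the levels in $I$ then cut $I$ by uniform stick-breaking. By (5), each interval $(v,\rho_v)$ lies in one piece. The expected relative length of the longest piece is the Golomb–Dickman constant $0.62432\ldots$ [8].

**Part (d).** Let $p\to1$ and take $M=\lceil q^{-1/2}\rceil$. Then $\mathbb P(A_M)\to1/(3e)$ and $\epsilon_M\to0$. Also $C/h\to0$, since $C$ is polynomially bounded in $1/q$ and $h$ is exponential in $M$. So (10) gives $\varphi_p(1)\ge1/(9e)-o(1)$.

Now take $\lambda=q^{-1/2}$. Except with probability $\lambda q=\sqrt q$, no point of $I$ has level greater than $1$. In that case, by (5), $W(\lambda)$ is at most the longest of the intervals into which the points of positive level cut $I$. These points form a Poisson process of rate $1$, so that length has mean $O(\log\lambda)$. Thus
$$\varphi_p(q^{-1/2})=O\big(\sqrt q\log(1/q)\big)\to0 .$$
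By (a), every value of $\varphi_p$ is a subsequential limit of $p\,\mathcal E_p(\mathrm{Tam}_n)/n$. This proves (d). ∎

## 7. The weak order: proof of Theorem 2

We follow a geodesic of the corner growth process and repair it by short detours. Basdevant, Enriquez, Gerin and Gouéré [1, 2] used a similar strategy for distances in highly supercritical percolation.

Mark each $(x,t)\in\mathbb Z\times\mathbb Z_{>0}$ independently with probability $p$. Put $k=\lfloor n/2\rfloor$. Run the chain on $S_n$ by selecting a descent at index $k+x$ at time $t$ exactly when $(x,t)$ is marked. The move reverses each block of consecutive selected descents.

For $-k\le x\le n-k$, let $a_t(x)$ be the number of entries $\le k$ minus the number of entries $>k$ among the first $k+x$ positions at time $t$. Extend $a_t$ by constants on both sides. Then $a_t$ is $1$-Lipschitz, and
$$a_t(x)=a_{t-1}(x)\quad\text{if }(x,t)\text{ is unmarked}. \tag{11}$$
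Initially $a_0(0)=-k$, and at the identity $a_t(0)=k$.

Define the corner growth process from the same marks. Set $b_0(x)=|x|$. Obtain $b_t$ from $b_{t-1}$ by raising by $2$ each local minimum $x$ for which $(x,t)$ is marked. We have $b_T(0)\ge2j$ exactly when a $j\times j$ square has been filled. The time this takes, divided by $j$, tends to $2\gamma_p$ in probability [5, 6]. Hence
$$b_T(0)/T\to1/\gamma_p\quad\text{in probability}. \tag{12}$$

Starting from $0$, walk downhill in $b_T$ to a local minimum $z_T$. Given a local minimum $z_t$ of $b_t$, define a local minimum $z_{t-1}$ of $b_{t-1}$ as follows, making all choices by a fixed rule.

- If neither neighbour of $z_t$ was raised at time $t$, put $z_{t-1}=z_t$. In this case $z_t$ was a local minimum that was not raised, so $(z_t,t)$ is unmarked.
- Otherwise let $z_{t-1}$ be a raised neighbour, and call $t$ a *move*. Then $b_{t-1}(z_{t-1})=b_t(z_t)-1$.

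We end at $z_0=0$. So $|z_T|$ plus the number of moves equals $b_T(0)$.

For a move $t$, let $\Delta_t$ be the distance from $\{z_t,z_{t-1}\}$ to the nearest site that is unmarked at time $t$. Passing through that site and using (11), we get
$$a_t(z_t)\le a_{t-1}(z_{t-1})+1+2\Delta_t.$$
At all other times, $a_t(z_t)=a_{t-1}(z_{t-1})$. Summing gives
$$a_T(0)-a_0(0)\le b_T(0)+2\sum_{\text{moves }t}\Delta_t. \tag{13}$$

Condition on $b_0,\dots,b_T$, which determines the path. The marks at pairs $(x,t)$ where $x$ is not a local minimum of $b_{t-1}$ remain independent Bernoulli($p$) variables. The event $\Delta_t\ge j$ requires $2j$ given consecutive sites to be marked. At least $j$ of them are not local minima, so this event has conditional probability at most $p^j$.

Thus the $\Delta_t$ are conditionally independent, and each is dominated by a geometric variable of mean $p/q$. By (12), (13) and the law of large numbers, with probability tending to $1$,
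$$a_T(0)-a_0(0)\le\Big(1+\frac{2p}q+o(1)\Big)\frac T{\gamma_p}=\Big(\frac{1+p}{1-p}+o(1)\Big)\frac T{\gamma_p}.$$

Fix $\delta\in(0,1)$ and take $T=\lfloor(1-\delta)\frac{1-p}{1+p}\gamma_pn\rfloor$. The right side is less than $2k$ for large $n$. So with probability tending to $1$, the chain is not absorbed by time $T$. Letting $\delta\to0$ proves the first inequality of Theorem 2. The second follows from
$$\gamma_p-\frac{1-p}{1+p}\gamma_p=\frac{2(1+\sqrt q)}{1+p}<4 .\qquad∎$$

## References

1. A.-L. Basdevant, N. Enriquez and L. Gerin, *Distances in the highly supercritical percolation cluster*, arXiv:1111.2302.
2. A.-L. Basdevant, N. Enriquez, L. Gerin and J.-B. Gouéré, *The shape of large balls in highly supercritical percolation*, arXiv:1305.0104.
3. C. Defant and R. Li, *Ungarian Markov chains*, Electron. J. Probab. 28 (2023), no. 163, 1–39.
4. P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945), 898–902.
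5. W. Jockusch, J. Propp and P. Shor, *Random domino tilings and the arctic circle theorem*, arXiv:math/9801068.
6. K. Johansson, *Shape fluctuations and random matrices*, Comm. Math. Phys. 209 (2000), 437–476.
7. E. Shen, *Tighter bounds on the expected absorbing time of Ungarian Markov chains*, arXiv:2405.11728.
8. L. A. Shepp and S. P. Lloyd, *Ordered cycle lengths in a random permutation*, Trans. Amer. Math. Soc. 121 (1966), 340–357.
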